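\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\NS}{\operatorname{NS}}
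\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\bX}{\overline{X}}

\title[K\"ahler cones of singular moduli spaces of sheaves]{K\"ahler cones and the biregular Torelli theorem for singular moduli spaces of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the K\"ahler cone of every locally trivial deformation of a moduli space of sheaves on a K3 surface with non-primitive Mukai vector $v=mw$, $w^2>0$. We do the same for abelian surfaces when $w^2\geq6$. In the cases without a symplectic resolution we also determine the divisorial contractions and the movable cone, and we classify the deformations up to isomorphism. For K3 surfaces they correspond bijectively to pairs formed by a manifold of type $\mathrm{K3}^{[w^2/2+1]}$ and a chamber of an explicit subdivision of its K\"ahler cone. The proof identifies walls with reducible curves in a linear system on a surface of Picard rank two. It rests on a description of the K\"ahler cone, and on a Torelli theorem with K\"ahler classes, which we prove for all primitive symplectic varieties with $b_2\geq5$.
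\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classification of irreducible holomorphic symplectic manifolds of a given deformation type needs two pieces of information besides the period. The monodromy group gives the classification up to bimeromorphic maps. The walls of the K\"ahler cone give the classification up to isomorphism, and they tell which line bundles are ample and which contractions exist.

For singular symplectic varieties, the global Torelli theorem is due to Bakker and Lehn \cite{BL}. The basic singular examples are the moduli spaces $M_v(S,H)$ of sheaves on a K3 surface, and the Albanese fibres $K_v(S,H)$ of the moduli spaces on an abelian surface \cite{KLS,PR23}. Here $H$ is $v$-generic and
\[ v=mw,\qquad m\geq2,\qquad w\text{ primitive},\qquad w^2=2k>0. \]
Their monodromy groups were computed by Onorati, Perego and Rapagnetta \cite{OPR} for K3 surfaces, and by Buelli \cite{Bue} for abelian surfaces when $k\geq3$. In this paper we supply the second piece of information.

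We say that $X$ is \emph{of type $(m,k)$} if it is locally trivially deformation equivalent to one of these varieties. In the abelian case we always assume $k\geq3$; this restriction comes from \cite{Bue}. We put
\[ \varepsilon=2\ \text{ in the K3 case},\qquad \varepsilon=0\ \text{ in the abelian case}. \]
A variety of type $(m,k)$ has a canonical \emph{Mukai lattice} $\tL_X$. It is a unimodular lattice with a weight two Hodge structure and a $(1,1)$-class $v$, defined up to sign, such that $\oH^2(X,\ZZ)=v^\perp$ (Section~\ref{section:moduli}). We write $\cK_X\subset\Pos_X\subset\oH^{1,1}(X,\RR)$ for the K\"ahler cone and the positive cone.

\begin{thmA}[Theorem~\ref{thm:A}]
Let $X$ be of type $(m,k)$, not necessarily projective. Then $\cK_X$ is a connected component of $\Pos_X\setminus\bigcup_a a^\perp$, where $a$ runs over the classes of type $(1,1)$ in $\tL_X$ such that
\begin{equation}\label{eqn:W}\tag{W}
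a\notin\QQ v,\qquad a^2\geq-\varepsilon,\qquad 0\leq(a,v)\leq v^2/2.
\end{equation}
\end{thmA}

For projective $X$ this gives the ample cone and the Mori cone (Corollary~\ref{cor:Mori}). Our second result separates flops from divisorial contractions. For $\delta\in\oH^2(X,\ZZ)$ of negative square, let $\cH_\delta\subset\tL_X$ be the saturation of $\ZZ v+\ZZ\delta$.

\begin{thmB}[Theorem~\ref{thm:B}]
Let $X$ be of type $(m,k)\neq(2,1)$. The contraction defined by a facet $\delta^\perp$ of $\cK_X$ is divisorial if and only if $\cH_\delta$ contains a class $a$ with
\begin{equation}\label{eqn:D}\tag{D}
a^2=-2,\ (a,v)=0\ \text{ (K3 case only)},\qquad\text{or}\qquad a^2=0,\ (a,v)=2.
\end{equation}
If $X$ is projective, the $(1,1)$-classes satisfying \eqref{eqn:D} cut out the movable cone.
\end{thmB}

In the K3 case the most singular locus $Y$ of $X$ is a manifold of type $\mathrm{K3}^{[k+1]}$. By \cite{OPR}, the varieties $X$ and $Y$ have the same lattice, the same period and the same monodromy group. One may therefore ask whether $Y$ determines $X$. We show that in general it does not, and we identify what is missing. Call \emph{$m$-chambers} of $Y$ the components into which $\Pos_Y$ is divided by the hyperplanes of Theorem~A.

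\begin{thmC}[Theorem~\ref{thm:C}]
Fix $(m,k)\neq(2,1)$. The assignment $X\mapsto(Y,\cK_X)$ is a bijection between isomorphism classes of varieties of K3 type $(m,k)$ and isomorphism classes of pairs $(Y,\cC)$, where $Y$ is a manifold of type $\mathrm{K3}^{[k+1]}$ and $\cC\subset\cK_Y$ is an $m$-chamber.
\end{thmC}

For instance, if $Y$ is projective of Picard rank at least two, the number of varieties of type $(m,k)$ with most singular locus $Y$ tends to infinity with $m$ (Corollary~\ref{cor:many}).

These results use the following general theorem. A primitive class is a \emph{wall class} if, after parallel transport, it spans the space of curves contracted by some bimeromorphic morphism to a K\"ahler variety (Definition~\ref{defn:wall}).

\begin{thmD}[Theorems~\ref{thm:cone} and~\ref{thm:Torelli}]
Let $X$ and $X'$ be primitive symplectic varieties with $b_2\geq5$ and arbitrary singularities.
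\begin{enumerate}
\item The cone $\cK_X$ is a connected component of $\Pos_X\setminus\bigcup_\delta\delta^\perp$, where $\delta$ runs over the wall classes of type $(1,1)$.
\item Let $g\colon\oH^2(X',\ZZ)\to\oH^2(X,\ZZ)$ be a locally trivial parallel transport operator. If $g$ is a Hodge isometry and maps some K\"ahler class to a K\"ahler class, then it is induced by an isomorphism $X\to X'$.
\end{enumerate}
\end{thmD}

For primitive $v$, Theorems~A and~B are due to Bayer and Macr\`i \cite{BM}, Bayer, Hassett and Tschinkel \cite{BHT}, Mongardi \cite{Mon} and Markman \cite{Mar13} in the K3 case, and to Yoshioka \cite{Yos16} in the abelian case. For non-primitive $v$, the walls were known, as far as we are aware, only for $(m,k)=(2,1)$, where O'Grady's symplectic resolution exists \cite{MZ,MO,MoR}. For manifolds, Theorem~D is due to Huybrechts \cite{Huy}, Boucksom \cite{Bou}, Amerik and Verbitsky \cite{AV15}, Mongardi \cite{Mon}, and to Verbitsky and Markman \cite{Mar11}. Menet and Rie\ss\ \cite{MeR} treat orbifolds. These works use twistor families, which we do not need. Lehn, Mongardi and Pacienza \cite{LMP} studied wall divisors and the Hodge theoretic Torelli theorem on projective $\QQ$-factorial terminal varieties, and we use several of their results. The step to non-projective varieties relies on the transcendental base point free theorem of Hacon and Xie \cite{HX}.

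\subsection*{Outline of the proof}
By Theorem~D we have to decide which negative classes $\delta$ are wall classes, and we may do so on any deformation on which $\delta$ is algebraic. We choose a surface $S$ whose N\'eron--Severi lattice is the rank two lattice $\cH_\delta$ itself, so that $v$ becomes a big and nef class $C$. The monodromy theorems allow us to deform $X$ to a moduli space of sheaves supported on curves of class $C$, in such a way that $\delta$ becomes the generator of $C^\perp\subset\NS(S)$. Such moduli spaces were used in \cite{OR,Bue} to study isotropic classes.

On this model, $\delta$ is a wall class exactly when some curve of class $C$ has a component that is not proportional to $C$. By Riemann--Roch this is condition \eqref{eqn:W}. The wall is divisorial exactly when $C$ is not very ample, and by Reider's theorem this is condition \eqref{eqn:D}. Bridgeland stability conditions are not used, although the lattice triangle in Proposition~\ref{prop:wall} is adapted from the parallelogram argument of \cite[Section~9]{BM}.

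\subsection*{Plan of the paper}
Section~\ref{section:prelim} collects the results that we quote. Section~\ref{section:general} contains the general theory. In Section~\ref{section:curves} we compute the wall classes of the varieties of type $(m,k)$, and in Section~\ref{section:main} we deduce Theorems~A, B and~C.

\section{Preliminaries}\label{section:prelim}

This section fixes the notation and states the known results on periods, contractions and moduli spaces of sheaves that are used later.

\subsection{Primitive symplectic varieties and their periods}\label{section:psv}
A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $X$ with rational singularities such that $\oH^1(X,\cO_X)=0$ and $\oH^0(X_{\mathrm{reg}},\Omega^2)$ is spanned by a symplectic form $\sigma$. Our reference is \cite{BL}. We write $\dim X=2n$ and take $\oH^2(X,\ZZ)$ modulo torsion. This group has a pure Hodge structure and carries the Beauville--Bogomolov--Fujiki form, of signature $(3,b_2-3)$. The Fujiki relation reads $\int_X\alpha^{2n}=c\,(\alpha,\alpha)^n$ with $c>0$. Using the form, we regard classes of curves as elements of $\NS(X)_\QQ$. The variety $X$ is projective if and only if $\NS(X)$ contains a class of positive square.

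All deformations and parallel transport operators are locally trivial. The base $\Def(X)$ of the universal locally trivial deformation is smooth, and the period map identifies it with a small ball in the period domain. The family over it is topologically trivial, compatibly with the regular loci \cite[Proposition~5.1]{AV21}.

A K\"ahler form on $X$ extends to a continuous family of K\"ahler forms on the nearby fibres (\cite[Proposition~5]{Nam}, \cite[Section~6]{BL}). Hence cycles in the fibres with a fixed homology class have locally bounded volume. By Bishop's theorem, the connected components of the relative cycle space are proper over $\Def(X)$.

Let $\Lambda$ be a lattice with period domain $\Omega$, and let $\fM$ be a connected component of the moduli space of $\Lambda$-marked primitive symplectic varieties $(X,\eta)$. Two marked pairs lie in the same component if and only if $\eta'^{-1}\circ\eta$ is a parallel transport operator. We often omit $\eta$. Parallel transport preserves orientations \cite[Lemma~1.13]{OPR}, so $\fM$ singles out a positive cone $\Pos_p\subset\Lambda_\RR$ for every $p\in\Omega$.

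The properties of being terminal and of being $\QQ$-factorial (for reflexive sheaves of rank one) are constant on $\fM$ \cite[Sections~2 and~5]{BL}.

\begin{thm}[{\cite[Theorem~1.1]{BL}}]\label{thm:BL}
Assume that $\Lambda$ has rank at least $5$. The period map $\fM\to\Omega$ is bijective over very general points, and the varieties in each fibre are pairwise bimeromorphic. The complement of its image is at most countable, and it is empty if the members of $\fM$ are $\QQ$-factorial and terminal.
\end{thm}

\subsection{Contractions}
A \emph{contraction} of a primitive symplectic variety $X$ is a bimeromorphic morphism $f\colon X\to\bX$ onto a normal compact K\"ahler variety. Then $\bX$ is primitive symplectic and $f$ is crepant. We call $f$ \emph{divisorial} if it contracts a divisor, and \emph{small} otherwise. Let $N_f\subset\oH^2(X,\QQ)$ be the orthogonal complement of $f^*\oH^2(\bX,\QQ)$. It is negative definite and of type $(1,1)$ \cite[Lemma~5.21]{BL}, and it is spanned by the classes of the contracted curves \cite[Theorem~12.1.3]{KM}.

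\begin{prop}[{\cite[Propositions~2.12 and~2.13]{LMP}}]\label{prop:LMP}
Let $\Def(X,N_f)\subset\Def(X)$ be the locus where $N_f$ stays of type $(1,1)$. Over this locus $f$ deforms to a family of contractions $f_t\colon X_t\to\bX_t$, and this identifies $\Def(X,N_f)$ with $\Def(\bX)$. In particular $N_{f_t}=N_f$. Every curve contracted by $f$ deforms over the whole of $\Def(X,N_f)$.
\end{prop}

If $X$ is terminal, then $f$ is small if and only if $\bX$ is terminal. In that case the $f_t$ are therefore either all small or all divisorial.

\begin{thm}[{\cite[Theorem~1.4]{HX}}]\label{thm:HX}
Every class $\alpha\in\overline{\cK}_X\cap\Pos_X$ is the pullback of a K\"ahler class under a contraction of $X$.
\end{thm}

This is the case $K_X=B=0$ of the quoted theorem. It applies because $\alpha$ is nef, and big by the Fujiki relation.

\subsection{Moduli spaces of sheaves and the Mukai lattice}\label{section:moduli}
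Let $S$ be a projective K3 or abelian surface. Its Mukai lattice $\widetilde{\oH}(S,\ZZ)$ is the even cohomology with the form $(r,\xi,s)^2=\xi^2-2rs$, and $\chi(F,G)=-(v(F),v(G))$ for coherent sheaves $F$ and $G$.

An \emph{$(m,k)$-triple} $(S,v,H)$ consists of a Mukai vector $v=mw$, with $w$ primitive and $w^2=2k>0$, and a $v$-generic polarisation $H$ \cite[Definition~1.19]{OPR}. We assume $m\geq2$, and $k\geq3$ if $S$ is abelian. We write $X_v(S,H)$ for $M_v(S,H)$ if $S$ is K3, and for $K_v(S,H)$ if $S$ is abelian. In the latter case $S\times\widehat S$ acts on $M_v(S,H)$ by translation and tensor product, and it permutes the Albanese fibres transitively \cite{Yos01}.

\begin{thm}[\cite{KLS,PR23,PR24}]\label{thm:PR}
The variety $X_v(S,H)$ is irreducible symplectic. Its locally trivial deformation class depends only on $(m,k)$ and on whether $S$ is K3 or abelian. It is $\QQ$-factorial, and it is terminal if $(m,k)\neq(2,1)$. The Mukai homomorphism of the stable locus extends uniquely to a Hodge isometry $v^\perp\to\oH^2(X_v(S,H),\ZZ)$.
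\end{thm}

We use this isometry as an identification. In particular $b_2$ equals $23$ or $7$.

Let $u\in K(S)$ satisfy $(v(u),v)=0$. There is a determinant line bundle $\cL(u)$ on $M_v(S,H)$, whose pullback by the classifying map of a family $\cE$ is $\det R\mathcal{H}om(u,\cE)$, taken relative to the base \cite[Section~8.1]{HL}. It exists because all Jordan--H\"older factors have Mukai vector in $\QQ v$. By Grothendieck--Riemann--Roch its first Chern class on $X_v(S,H)$ is $v(u)$, up to a universal sign which plays no role.

\begin{thm}[{\cite[Theorem~A.2 and Section~2.4]{OPR}, \cite{Bue}}]\label{thm:mon}
Let $(S,v,H)$ and $(S',v',H')$ be $(m,k)$-triples with surfaces of the same kind.
\begin{enumerate}
\item Every parallel transport operator $v^\perp\to v'^\perp$ extends to an isometry $\widetilde{\oH}(S,\ZZ)\to\widetilde{\oH}(S',\ZZ)$.
\item An isometry of $\widetilde{\oH}(S,\ZZ)$ that fixes $v$, preserves the orientation and has determinant $1$ restricts to a monodromy operator of $v^\perp$.
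\end{enumerate}
\end{thm}

Let $X$ be of type $(m,k)$. A parallel transport operator $\oH^2(X,\ZZ)\to v^\perp$ embeds $\oH^2(X,\ZZ)$ in $\tL_X:=\widetilde{\oH}(S,\ZZ)$. By (1), this embedding is independent of the choices up to isometry, and $v$ is determined up to sign. We extend the Hodge structure of $X$ to $\tL_X$ by declaring $v$ to be of type $(1,1)$. The hyperplanes defined by \eqref{eqn:W} and \eqref{eqn:D} do not depend on the sign of $v$.

\section{Wall classes on primitive symplectic varieties}\label{section:general}

In this section all varieties are primitive symplectic with $b_2\geq5$. We prove Theorem~D, and then we show that every chamber is a K\"ahler cone in the $\QQ$-factorial terminal case.

\subsection{Wall classes and their deformations}

\begin{defn}\label{defn:wall}
A primitive class $\delta\in\oH^2(X,\ZZ)$ is a \emph{wall class} if there are a parallel transport operator $g\colon\oH^2(X,\ZZ)\to\oH^2(X',\ZZ)$ and a contraction $f$ of $X'$ with $N_f=\QQ\, g(\delta)$. It is \emph{divisorial} if $f$ can be chosen divisorial.
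\end{defn}

Wall classes have negative square, and both notions are invariant under parallel transport. For $p\in\Omega$, the \emph{walls} of $p$ are the hyperplanes $\delta^\perp$, where $\delta$ is a wall class orthogonal to $p$. The \emph{chambers} of $p$ are the connected components of their complement in $\Pos_p$.

\begin{lemma}\label{lemma:curves}
Let $X$ and $X'$ be bimeromorphic, with $b_2(X)=b_2(X')$. If $X'$ contains no curve, then neither does $X$.
\end{lemma}
\begin{proof}
Resolve $\phi\colon X\dashrightarrow X'$ by a projective modification $W\to X$. Its fibres are connected and projective, so they are mapped to points of $X'$. Hence $\phi$ is a morphism. The pullback $\phi^*$ on $\oH^2(-,\RR)$ is injective, hence bijective. So a K\"ahler class of $X$ is a pullback, and $\phi$ contracts no curve. A curve in $X$ would then give a curve in $X'$.
\end{proof}

\begin{prop}\label{prop:persist}
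Let $\delta$ be a wall class of type $(1,1)$ on $X$.
\begin{enumerate}
\item A non-zero multiple of $\delta$ is the class of an effective $1$-cycle. In particular $\delta^\perp\cap\cK_X=\emptyset$.
\item Suppose that $X$ is $\QQ$-factorial and terminal and that $\delta$ is divisorial. Then a non-zero multiple of $\delta$ is the class of an effective divisor, and every contraction $f$ of $X$ with $N_f=\QQ\delta$ is divisorial.
\end{enumerate}
\end{prop}
\begin{proof}
Mark $X$ and let $\fM$ be its component. The set $\Omega_\delta=\Omega\cap\delta^\perp$ is a connected complex manifold of dimension $b_2-3$. By Theorem~\ref{thm:BL}, the open subset $\Omega'_\delta\subset\Omega_\delta$ of periods of members of $\fM$ has countable complement, so it is connected. Call a point of $\Omega_\delta$ \emph{general} if its N\'eron--Severi lattice is $\ZZ\delta$. The other points form a meagre set.

(1) The set $\Omega'_\delta$ is covered by the balls $T=\Def(X',\QQ\delta)$, where $X'\in\fM$ has period in $\Omega_\delta$. Let $Z_T\subset T$ be the set of $t$ such that a non-zero multiple of $\delta$ is the class of an effective $1$-cycle on $X'_t$. By properness of the components of the cycle space, $Z_T$ is a countable union of closed analytic subsets. So either $Z_T=T$, or $Z_T$ is meagre.

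A general point $t$ lies in $Z_T$ if and only if $X'_t$ contains a curve. By Theorem~\ref{thm:BL} and Lemma~\ref{lemma:curves}, this depends only on the period $t$. Hence two balls that meet satisfy the same alternative, and by connectedness all balls do. By Definition~\ref{defn:wall} and Proposition~\ref{prop:LMP}, we have $Z_T=T$ for one ball. So the same holds for the ball centred at $X$.

(2) Let $f\colon X'\to\bX'$ be a contraction of a member of $\fM$, and let $E\subset X'$ be an effective divisor. For $\gamma\in\oH^2(\bX',\RR)$ the Fujiki relation gives
\begin{equation}\label{eqn:fujiki}
\int_E(f^*\gamma)^{2n-1}=c\,(f^*\gamma,f^*\gamma)^{n-1}(E,f^*\gamma).
\end{equation}
If $E$ is $f$-exceptional, the left side vanishes for all $\gamma$. If it is not, the left side is positive for $\gamma$ K\"ahler. So $E$ is $f$-exceptional if and only if its class lies in $N_f$.

Now repeat the proof of (1) with effective divisors in place of $1$-cycles. The sets $Z_T$ are countable unions of closed analytic subsets, by semicontinuity of $h^0$. Bimeromorphic maps between terminal varieties with trivial canonical class are isomorphisms in codimension one, so the existence of a divisor depends only on the period. One ball has $Z_T=T$, because a divisorial contraction deforms to divisorial contractions. This proves the first assertion, and the second follows from \eqref{eqn:fujiki}.
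\end{proof}

\subsection{The K\"ahler cone}

\begin{thm}\label{thm:cone}
The K\"ahler cone of $X$ is a chamber.
\end{thm}
\begin{proof}
The cone $\cK_X$ is open and convex, and it meets no wall by Proposition~\ref{prop:persist}. It remains to show that every $\alpha\in\partial\cK_X\cap\Pos_X$ lies on a wall.

By Theorem~\ref{thm:HX}, $\alpha$ is the pullback of a K\"ahler class under a contraction $f\colon X\to\bX$. Since $\alpha$ is not K\"ahler, $f$ is not an isomorphism. Its fibres are Moishezon, so it contracts a curve and $N_f\neq0$. As $\alpha$ is orthogonal to $N_f$, it is enough to find a wall class in $N_f$.

The space $N_f^\perp$ has three positive directions. So there is $t\in\Def(X,N_f)$ whose period is orthogonal to a positive rational class in $N_f^\perp$. Then $f_t\colon X_t\to\bX_t$ is a birational morphism of projective varieties with $N_{f_t}=N_f$.

As $f_t$ is birational, there is an effective Cartier divisor $\Delta$ such that $-\Delta$ is $f_t$-ample. The pair $(X_t,s\Delta)$ is klt for small rational $s>0$. By the relative cone and contraction theorems, $f_t$ factors through the contraction $f'$ of an extremal ray. The curves contracted by $f'$ have proportional classes, so $N_{f'}$ is a line in $N_f$. Its primitive generator is a wall class.
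\end{proof}

\subsection{The Torelli theorem with K\"ahler classes}
We use the classical degeneration of graphs, as in \cite{Huy} and \cite[Section~6]{BL}. We conclude by the equality case of the Khovanskii--Teissier inequality, which needs no assumption on the singularities.

\begin{thm}\label{thm:Torelli}
Let $(X,\eta)$ and $(X',\eta')$ be points of $\fM$ with the same period. If $\eta(\cK_X)\cap\eta'(\cK_{X'})\neq\emptyset$, there is an isomorphism $\phi\colon X\to X'$ with $\eta'=\eta\circ\phi^*$.
\end{thm}
\begin{proof}
Put $g=\eta'^{-1}\circ\eta$, and identify $\Def(X)$ and $\Def(X')$ with the same ball in $\Omega$. By Theorem~\ref{thm:BL} there are points $t_i$ converging to the centre and isomorphisms $X_{t_i}\to X'_{t_i}$ compatible with the markings. Their graphs have bounded volume. So a subsequence converges to an effective cycle $Z$ of dimension $2n$ on $X\times X'$, homologous to the graphs.

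Let $p$ and $p'$ be the two projections. For all $\alpha_1,\dots,\alpha_{2n}\in\oH^2(X,\mathbb{C})$ and $0\leq j\leq2n$ we get
\begin{equation}\label{eqn:graph}
\int_Z p^*(\alpha_1\cdots\alpha_j)\cdot p'^*(g\alpha_{j+1}\cdots g\alpha_{2n})=\int_X\alpha_1\cdots\alpha_{2n}.
\end{equation}
For $j=2n$ this shows that exactly one component $Z_0$ of $Z$ dominates $X$, with multiplicity and degree one. For $j=0$ it shows the same for $X'$.

The class $\sigma^n$ lies in $F^{2n}\oH^{2n}(X)$, so it vanishes on every proper subvariety of $X$. Hence only $Z_0$ contributes to \eqref{eqn:graph} when $j\geq n$ and $\alpha_1=\dots=\alpha_n=\sigma$. Take $\bar\sigma$ for the remaining classes. The case $j=n$ shows that $p'^*(g\bar\sigma)^n$ is non-zero on $Z_0$, so $Z_0$ dominates $X'$. Thus $Z_0$ is the graph of a bimeromorphic map $\phi$. The form $\phi^*(g\sigma)$ is a multiple of $\sigma$, and the case $j=2n-1$ shows that it equals $\sigma$.

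Let $\omega$ be a K\"ahler class such that $g\omega$ is K\"ahler. Let $h$ and $h'$ be the pullbacks of $\omega$ and $g\omega$ to a K\"ahler resolution $W$ of $Z_0$. They are nef, with the same volume $V=\int_X\omega^{2n}$. The other components of $Z$ contribute non-negatively to \eqref{eqn:graph}, so $\int_Wh^{2n-1}h'\leq V$. The Khovanskii--Teissier inequality gives the opposite bound. By \cite{FX}, equality holds for two nef and big classes only if they are proportional. Hence $h=h'$.

It follows that $W\to X$ and $W\to X'$ contract the same curves. Choosing $W$ projective over $X$, we see that $\phi$ is a morphism. By symmetry it is an isomorphism. Finally $\phi^*g\omega=\omega$ for an open set of real $(1,1)$-classes $\omega$, and $\phi^*g\sigma=\sigma$. So $\phi^*=g^{-1}$.
\end{proof}

\subsection{Crossing a wall}
In this subsection we assume that the members of $\fM$ are $\QQ$-factorial and terminal, and that the squares of the wall classes are bounded. We will check the second condition directly in our cases; see \cite[Section~7]{LMP} for a general statement. It implies that the walls are locally finite in $\Pos_p$.

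Suppose that $\delta^\perp$ supports a facet of $\cK_X$. A very general point $\alpha$ of this facet satisfies $\alpha^\perp\cap\NS(X)_\QQ=\QQ\delta$. So the contraction $f\colon X\to\bX$ given by Theorem~\ref{thm:HX} has $N_f=\QQ\delta$. We call it the \emph{contraction defined by the facet}.

\begin{lemma}\label{lemma:cross}
The chamber on the other side of the facet is the K\"ahler cone of a point of $\fM$ with the same period as $X$. If $f$ is small, this point is the flop of $f$, with the induced marking.
\end{lemma}
\begin{proof}
Choose $t\in\Def(\bX)$ with $X_t$ and $\bX_t$ projective. If $f$ is divisorial, then $X_t$ has a prime exceptional divisor with class proportional to $\delta$. By \cite[Theorem~1.6]{LMP} the reflection $R_\delta$ is a monodromy operator, and $(X,R_\delta\circ\eta)$ is the required point.

Suppose that $f$ is small. Choose the sign of $\delta$ so that $\alpha-s\delta$ is K\"ahler for small $s>0$. A line bundle $L$ of class $\delta$ is then $f$-antiample. Locally over $\bX$ we can write $L=\cO(\Delta)$ with $\Delta$ effective, and $f$ is a flipping contraction for the klt pair $(X,s\Delta)$. Flips exist for projective morphisms of analytic spaces \cite{Fuj}. So
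\[ f^+\colon X^+=\operatorname{Proj}_{\bX}\bigoplus_{j\geq0}f_*L^j\longrightarrow\bX \]
is a small projective morphism, and the strict transform $L^+$ of $L$ is $\QQ$-Cartier and $f^+$-ample. In particular $X^+$ is K\"ahler and primitive symplectic.

We have $\Pic(X)_\QQ=f^*\Pic(\bX)_\QQ\oplus\QQ L$. Since $X$ is $\QQ$-factorial, the same decomposition holds for $X^+$ and $L^+$. Hence $N_{f^+}$ is a line.

Both $X$ and $X^+$ contain $U=\bX_{\mathrm{reg}}$, with complement of codimension at least two. Their second rational cohomology groups inject in $\oH^2(U,\QQ)$. Indeed, a class in the kernel pulls back to a combination of exceptional divisors on a resolution, and it vanishes by the negativity lemma. The two images coincide, since both are spanned by $\oH^2(\bX,\QQ)$ and $c_1(L|_U)$. We obtain an isomorphism of Hodge structures
\[ \psi\colon\oH^2(X,\QQ)\longrightarrow\oH^2(X^+,\QQ). \]

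By Proposition~\ref{prop:LMP}, both $f$ and $f^+$ deform over $\Def(\bX)$ to small contractions. The regular loci of the $\bX_s$ form a topologically trivial family, so $\psi$ extends to an isomorphism of local systems. At $t$ it is induced by the birational map $X_t\dashrightarrow X^+_t$ of projective varieties. This map is an isomorphism in codimension one and identifies the rational Picard groups. So it induces a parallel transport operator (\cite[Theorem~6.16]{BL}, \cite[Proposition~1.14]{OPR}).

Therefore $(X^+,\eta\circ\psi^{-1})$ belongs to $\fM$. It has the same period as $X$, and its K\"ahler cone contains $\alpha+s\delta$ for small $s>0$.
\end{proof}

\begin{thm}\label{thm:all}
Under the assumptions of this subsection, the period and the K\"ahler cone define a bijection between $\fM$ and the set of pairs $(p,\cC)$, where $p\in\Omega$ and $\cC$ is a chamber of $p$.
\end{thm}
\begin{proof}
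The map is well defined by Theorem~\ref{thm:cone} and injective by Theorem~\ref{thm:Torelli}. Every period occurs by Theorem~\ref{thm:BL}. A general segment between two chambers crosses finitely many walls, one at a time. So every chamber occurs by Lemma~\ref{lemma:cross}.
\end{proof}

\section{Wall classes and reducible curves}\label{section:curves}

In this section we fix a variety $X$ of type $(m,k)$ and a primitive class $\delta\in\oH^2(X,\ZZ)$ with $\delta^2<0$. We decide whether $\delta$ is a wall class, and whether it is divisorial. The lattice $\cH_\delta$ is even of signature $(1,1)$.

\subsection{A model adapted to $\delta$}
By \cite{Mor} there is a surface $S$, K3 or abelian according to the type of $X$, with an isometry $\cH_\delta\cong\NS(S)$. After composing with $-1$ and with reflections in $(-2)$-curves, we may assume that $v$ is mapped to a nef class $C$. This class is $m$ times a primitive class, and $C^2=2m^2k$.

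Fix an ample line bundle $H_0$ on $S$, and consider the primitive isometric embedding
\[ \iota\colon\NS(S)\longrightarrow\widetilde{\oH}(S,\ZZ),\qquad A\longmapsto(0,A,H_0\cdot A). \]

\begin{lemma}\label{lemma:model}
For every $\iota(C)$-generic polarisation $H$, there is a parallel transport operator from $X$ to $X_{\iota(C)}(S,H)$ that maps $\delta$ to a generator of $\iota(C^\perp)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:PR} there is a parallel transport operator between the two varieties. By Theorem~\ref{thm:mon}(1) it extends to an isometry $g\colon\tL_X\to\widetilde{\oH}(S,\ZZ)$, and $g(v)=\pm\iota(C)$.

The Mukai lattice is even and unimodular and contains four orthogonal hyperbolic planes. So a primitive embedding of a rank two lattice in it is unique up to isometry \cite[Theorem~1.14.4]{Nik}. Hence there is an isometry $\varphi$ of $\widetilde{\oH}(S,\ZZ)$ with $\varphi\circ g|_{\cH_\delta}=\pm\iota$, with the same sign as above. It fixes $\iota(C)$.

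An even lattice of rank two embeds primitively in the sum of two hyperbolic planes. By the same uniqueness, $\iota(\NS(S))^\perp$ contains a hyperbolic plane. The four isometries of this plane, extended by the identity, realise all values of the determinant and of the orientation character. Composing with one of them, we may assume that $\varphi$ satisfies the hypotheses of Theorem~\ref{thm:mon}(2). Then $\varphi\circ g$ is the required operator.
\end{proof}

We now choose $H$. A class is called effective if it is the class of a non-zero effective divisor. Let $\Sigma\subset\NS(S)$ be the finite set of effective classes $A$ such that $C-A$ is effective or zero. A one-dimensional sheaf $F$ has Mukai vector $(0,c_1(F),\chi(F))$ and slope $\mu_H(F)=\chi(F)/(H\cdot c_1(F))$.

Let $H$ be a rational ample class, not proportional to $H_0$, which is $\iota(A)$-generic for every $A\in\Sigma$. Such classes are dense, because the last entry of $\iota(A)$ is not zero. We take $H$ so close to $H_0$ that
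\begin{equation}\label{eqn:close}
\frac{H_0\cdot A'-1}{H\cdot A'}<\frac{H_0\cdot A}{H\cdot A}<\frac{H_0\cdot A'+1}{H\cdot A'}\qquad\text{for all }A,A'\in\Sigma.
\end{equation}
By Lemma~\ref{lemma:model} we may assume, for the rest of the section, that
\[ v=\iota(C),\qquad X=X_v(S,H),\qquad \ZZ\delta=\iota(C^\perp),\qquad\cH_\delta=\iota(\NS(S)). \]

Let $\cA$ be the abelian category of $H_0$-semistable one-dimensional sheaves of $H_0$-slope $1$. Its objects satisfy $v(F)=\iota(c_1(F))$. Define two linear forms on $\NS(S)$ by
\[ d(A)=H_0\cdot A,\qquad h(A)=(H\cdot C)(H_0\cdot A)-(H_0\cdot C)(H\cdot A), \]
and apply them to sheaves through $c_1$. The kernel of $h$ on $\NS(S)_\QQ$ is $\QQ C$, and $(d,h)$ are coordinates on the plane $\NS(S)_\RR$. On non-zero objects of $\cA$, the ratio $h/d=H\cdot C-(H_0\cdot C)/\mu_H$ is an increasing function of $\mu_H$. From \eqref{eqn:close} we get the following.
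\begin{enumerate}
\item[(a)] An $H$-semistable sheaf with Mukai vector $\iota(A)$, $A\in\Sigma$, belongs to $\cA$.
\item[(b)] An object $E\in\cA$ with $c_1(E)=C$ is $H$-semistable if and only if $h(E')\leq0$ for all its subobjects $E'$ in $\cA$.
\end{enumerate}
Indeed, a subsheaf with $\chi>d$ destabilises for $H$, and a subsheaf with $\chi<d$ does not.

\subsection{The contraction}
By (a) there is a morphism
\[ \pi\colon M_v(S,H)\longrightarrow M_v(S,H_0). \]
Sheaves whose Fitting support is an integral curve are stable for every polarisation, so $\pi$ is an isomorphism over their locus. This locus meets $X$, because $|C|$ is base point free for $m\geq2$ and its general member is smooth and connected. Hence the Stein factorisation of $\pi|_X$ is a contraction $f\colon X\to\bX$.

\begin{lemma}\label{lemma:N}
There is an ample class on $\bX$ whose pullback is orthogonal to $\delta$. Moreover $N_f\subset\QQ\delta$.
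\end{lemma}
\begin{proof}
Let $P(t)=d(C)(t+1)$ be the $H_0$-Hilbert polynomial of $v$. By the GIT construction \cite[Sections~4.3 and~8.1]{HL}, there is an ample line bundle on $M_v(S,H_0)$ whose pullback is a positive multiple of $\cL(u)$, where
\[ u=P(r)\,[\cO_S(-lH_0)]-P(l)\,[\cO_S(-rH_0)],\qquad l\gg r\gg0. \]
The Hilbert polynomial of any class $\iota(A)$ is proportional to $P$. So $x_0=v(u)$ is orthogonal to $\iota(\NS(S))$, which proves the first claim.

The class $x_1=(0,0,1)$ is also orthogonal to $\iota(\NS(S))$, and $x_0$ has non-zero rank. The algebraic part of the Mukai lattice has rank four. So the orthogonal complement of $x_0$ and $x_1$ in $\NS(X)_\QQ$ is $\QQ\delta$.

Let $R$ be a curve contracted by $f$. Then $R\cdot x_0=0$. The sheaves parametrised by $R$ are S-equivalent for $H_0$, so they have the same support. Let $q\in S$ be a point outside this support. The line bundle $\cL(\cO_q)$ is trivial on the open set of sheaves whose support avoids $q$. Hence $R\cdot x_1=0$, and the class of $R$ lies in $\QQ\delta$.
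\end{proof}

Let $\Pi\subset\Sigma$ be the set of classes $A\notin\QQ C$ with $A^2\geq-\varepsilon$ and $(C-A)^2\geq-\varepsilon$. It is stable under $A\mapsto C-A$.

\begin{lemma}\label{lemma:RR}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\cH_\delta$ contains a class satisfying \eqref{eqn:W};
\item[(ii)] $\Pi\neq\emptyset$;
\item[(iii)] $\Sigma\not\subset\QQ C$.
\end{enumerate}
Moreover $A\cdot(C-A)\geq2$ for every $A\in\Pi$.
\end{lemma}
\begin{proof}
Suppose that $\iota(A)$ satisfies \eqref{eqn:W}. If $A\cdot C>0$, then $A$ is effective by Riemann--Roch. If $A\cdot C=0$, then $S$ is K3 and $A^2=-2$, and we may assume that $A$ is effective after changing its sign. In both cases $(C-A)^2\geq A^2$ and $(C-A)\cdot C>0$. So $C-A$ is effective and $A\in\Pi$. This proves that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). Write a curve of class $C$ as a sum of integral curves, repetitions allowed, not all proportional to $C$. At least two of the summands are not proportional to $C$. As $C$ is nef, one of these two has degree at most $C^2/2$ with respect to $C$. Its square is at least $-\varepsilon$ by adjunction, so (i) holds.

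Finally let $A\in\Pi$ and $B=C-A$. If $A^2=-2$, then $A\cdot B=A\cdot C+2\geq2$. If $A^2=0$, then $A\cdot B=A\cdot C$ is a positive multiple of $m$. The same applies to $B$. If both squares are positive, the Hodge index theorem gives $A\cdot B>2$.
\end{proof}

\begin{lemma}\label{lemma:pencil}
Let $F,G\in\cA$ with $c_1(F)\in\Pi$ and $c_1(F)+c_1(G)=C$. Suppose that every non-split extension $0\to F\to E\to G\to0$ is $H$-semistable. Then the fibre of $\pi$ over $[F\oplus G]$ contains a rational curve.
\end{lemma}
\begin{proof}
We have $\dim\Ext^1(G,F)\geq-\chi(G,F)=c_1(F)\cdot c_1(G)\geq2$. A line in the projective space of extensions gives a family
\[ 0\longrightarrow F\boxtimes\cO_{\PP^1}(1)\longrightarrow\cE\longrightarrow G\boxtimes\cO_{\PP^1}\longrightarrow0, \]
and hence a morphism $\gamma\colon\PP^1\to\pi^{-1}([F\oplus G])$. If $v(u)=\delta$, the degree of $\gamma^*\cL(u)$ is $\chi(u,F)=-(\delta,v(F))$. This is not zero, because $c_1(F)\notin\QQ C$. So $\gamma$ is not constant.
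\end{proof}

\begin{prop}\label{prop:wall}
The class $\delta$ is a wall class if and only if $\cH_\delta$ contains a class satisfying \eqref{eqn:W}. In that case $N_f=\QQ\delta$.
\end{prop}
\begin{proof}
Suppose that there is no such class. By Lemma~\ref{lemma:RR}, every subsheaf of a pure sheaf with Mukai vector $v$ has first Chern class proportional to $C$. So semistability does not depend on the polarisation, and $\pi$ is an isomorphism. By Lemma~\ref{lemma:N}, $\delta$ is orthogonal to an ample class of $X$. By Proposition~\ref{prop:persist} it is not a wall class.

Suppose now that $\Pi\neq\emptyset$. Choose $B\in\Pi$ with $h(B)$ positive and minimal, and put $A=C-B$. Then $h(A)=-h(B)$. Since $H$ is generic, there are $H$-semistable sheaves $F$ and $G$ with Mukai vectors $\iota(A)$ and $\iota(B)$, by Yoshioka's existence theorem (\cite{Yos01}, \cite[Corollary~3.5]{Yos09}). They belong to $\cA$ by (a).

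We claim that every non-split extension $E$ of $G$ by $F$ is $H$-semistable. Otherwise, by (b), there is a subobject $E'\subset E$ in $\cA$ with $h(E')>0$. Let $F'=E'\cap F$, and let $G'$ be the image of $E'$ in $G$. Put
\[ s=d(G')/d(G)\in[0,1],\qquad t=d(F')/d(F)\in[0,1]. \]
The semistability of $F$ and $G$ gives
\begin{equation}\label{eqn:triangle}
d(E')=d(sB+tA),\qquad 0<h(E')\leq h(sB+tA)=(s-t)\,h(B).
\end{equation}
In particular $s>t$, so $sB+tA=(s-t)B+tC$ lies in the triangle with vertices $0,B,C$. In the coordinates $(d,h)$, the point $c_1(E')$ lies on the vertical segment joining $sB+tA$ to the side $[0,C]$. So it lies in the triangle too:
\[ c_1(E')=xB+yC,\qquad C-c_1(E')=xA+(1-x-y)C, \]
with $x>0$, $y\geq0$ and $x+y\leq1$.

Both classes are effective, being the first Chern classes of $E'$ and $E/E'$. As $C$ is nef, their squares are at least $x^2B^2\geq-\varepsilon$ and $x^2A^2\geq-\varepsilon$ respectively. Hence $c_1(E')\in\Pi$, and $h(E')\geq h(B)$ by minimality. Now \eqref{eqn:triangle} forces $s=1$ and $t=0$. So $E'$ maps isomorphically to $G$, and the extension splits. This proves the claim.

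By Lemma~\ref{lemma:pencil}, $\pi$ contracts a rational curve. If $S$ is abelian, this curve lies in an Albanese fibre, and we move it into $X$ by the action of $S\times\widehat S$. So $N_f\neq0$, and $N_f=\QQ\delta$ by Lemma~\ref{lemma:N}.
\end{proof}

\subsection{Divisorial wall classes}

\begin{prop}\label{prop:div}
Assume $(m,k)\neq(2,1)$. Then $\delta$ is a divisorial wall class if and only if $\cH_\delta$ contains a class satisfying \eqref{eqn:D}.
\end{prop}
\begin{proof}
Here $C^2\geq16$, so \eqref{eqn:D} implies \eqref{eqn:W}. By Propositions~\ref{prop:wall} and~\ref{prop:persist}(2), we have to show that $f$ is divisorial if and only if \eqref{eqn:D} has a solution in $\cH_\delta$.

Suppose that there is no solution. By Reider's theorem \cite{Rei}, if $C$ is not very ample, there is an effective class $A$ with
\[ (A\cdot C,A^2)\in\{(0,-1),(0,-2),(1,0),(1,-1),(2,0)\}. \]
Odd squares do not occur, $A\cdot C$ is divisible by $m$, and effective classes on an abelian surface have non-negative square. So $C$ is very ample.

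The singular members of $|C|$ form the dual variety of $S$, which is irreducible. If it is a hypersurface, its general point is a curve with a single node. Such a curve is integral. Otherwise it has two components with $A\cdot B=1$. Then $A\cdot C=A^2+1$ and $B\cdot C=B^2+1$ are at least $m$, so both squares are at least $2$, against the Hodge index theorem.

Hence the non-integral curves have codimension at least two in $|C|$. The support map $X\to|C|$ is a Lagrangian fibration, so it is equidimensional \cite{Sch}. Since $f$ is an isomorphism over the integral curves, it is small.

Conversely, suppose that $\iota(A)$ satisfies \eqref{eqn:D}. We show that we may choose $A$ so that $A$ and $B=C-A$ are classes of smooth connected curves. Recall that a big and nef class on a K3 surface is base point free unless it has degree one on an elliptic curve \cite{SD}.

Suppose first that $A^2=-2$ and $A\cdot C=0$. Since $C^\perp=\ZZ A$, we may assume that $A$ is the class of a smooth rational curve. Then $B^2>0$ and $B\cdot A=2$. Let $D$ be another integral curve with $D^2\in\{0,-2\}$, and put $r=D\cdot C\geq2$. As $A$ and $C$ span $\NS(S)_\QQ$,
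\[ (D\cdot A)^2=\frac{2r^2}{C^2}-2D^2\leq\frac{r^2}{8}-2D^2. \]
If $D^2=-2$, this gives $D\cdot A\leq r$, so $B\cdot D\geq0$. If $D^2=0$, it gives $D\cdot A<r/2$, so $B\cdot D\geq2$. Thus $B$ is big, nef and base point free.

Suppose next that $A^2=0$ and $A\cdot C=2$. Then $m=2$ and $k\geq2$. The class $A'=C/2-kA$ is isotropic with $A\cdot A'=1$, so $A$ and $A'$ form a basis of $\NS(S)$. We have $B=2A'+(2k-1)A$. If $S$ is abelian, it is the product of elliptic curves of classes $A$ and $A'$, and $B$ is ample and base point free. If $S$ is K3, its only $(-2)$-curve has class $A'-A$, and both $A$ and $B$ are positive on it. So $A$ is the class of an elliptic curve and $B$ is ample. It is base point free, because $B\cdot A=2$ and $B\cdot A'\geq3$.

In both cases $A\in\Pi$ and $A\cdot B=2$. Exchange the names of $A$ and $B$, if necessary, so that $h(A)<0$. Let $F$ and $G$ be line bundles on smooth connected curves, with Mukai vectors $\iota(A)$ and $\iota(B)$. They are simple objects of $\cA$. The only proper non-zero subobject of a non-split extension of $G$ by $F$ is $F$. So the extension is $H$-semistable by (b), and Lemma~\ref{lemma:pencil} applies.

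The points $[F\oplus G]$ form a subset of $M_v(S,H_0)$ of dimension
\[ (A^2+2)+(B^2+2)=C^2=\dim M_v(S,H)-2, \]
and the fibres of $\pi$ over them contain rational curves. So a divisor of $M_v(S,H)$ is covered by rational curves contracted by $\pi$. In the abelian case these curves lie in Albanese fibres, which are permuted transitively by $S\times\widehat S$. In both cases $f$ is divisorial.
\end{proof}

\section{The cones and the classification}\label{section:main}

We now combine the two previous sections. We first compute the cones, and then compare a variety with its most singular locus.

\subsection{The main results}

\begin{thm}\label{thm:A}
Let $X$ be of type $(m,k)$. A primitive class $\delta$ of negative square is a wall class if and only if $\cH_\delta$ contains a class satisfying \eqref{eqn:W}. The cone $\cK_X$ is a connected component of $\Pos_X\setminus\bigcup_a a^\perp$, where $a\in\tL_X$ runs over the $(1,1)$-classes satisfying \eqref{eqn:W}.
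\end{thm}
\begin{proof}
The first statement is Proposition~\ref{prop:wall}. Let $a$ be a $(1,1)$-class satisfying \eqref{eqn:W}, and let $\bar a\neq0$ be its orthogonal projection to $v^\perp\otimes\QQ$. If $\bar a^2\geq0$, then $a^\perp$ does not meet $\Pos_X$. If $\bar a^2<0$, then $\bar a$ is proportional to a wall class of type $(1,1)$, and all such wall classes arise in this way. Now apply Theorem~\ref{thm:cone}.
\end{proof}

Passing to dual cones gives the following.

\begin{cor}\label{cor:Mori}
Let $X$ be projective of type $(m,k)$, with an ample class $L$. The Mori cone of $X$ is the closed convex cone generated by $\Pos_X\cap\NS(X)_\RR$ and by the projections $\bar a$ of the $(1,1)$-classes $a\in\tL_X$ with $a^2\geq-\varepsilon$, $|(a,v)|\leq v^2/2$ and $(a,L)>0$.
\end{cor}

If $a$ satisfies \eqref{eqn:W}, then $2k\bar a$ is integral and $\bar a^2\geq-\varepsilon-v^2/4$. So the squares of the wall classes are bounded, and Theorem~\ref{thm:all} applies.

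\begin{cor}\label{cor:marked}
Let $(m,k)\neq(2,1)$. The points of a connected component of the moduli space of marked varieties of type $(m,k)$ correspond bijectively to the pairs $(p,\cC)$, where $p$ is any period and $\cC$ is a chamber cut out in $\Pos_p$ by the $(1,1)$-classes satisfying \eqref{eqn:W}.
\end{cor}

\begin{thm}\label{thm:B}
Let $X$ be of type $(m,k)\neq(2,1)$.
\begin{enumerate}
\item The contraction defined by a facet $\delta^\perp$ of $\cK_X$ is divisorial if and only if $\cH_\delta$ contains a class satisfying \eqref{eqn:D}.
\item Suppose that $X$ is projective. Remove from $\Pos_X\cap\NS(X)_\RR$ the hyperplanes $a^\perp$, where $a$ is a $(1,1)$-class satisfying \eqref{eqn:D}. The connected component that contains the ample cone is the interior of the movable cone.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Propositions~\ref{prop:persist}(2) and~\ref{prop:div}.

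Let $\mathcal{F}$ be the component in (2). By the same propositions, each removed hyperplane is $E^\perp$ for an effective divisor $E$. By \cite{BCHM}, a class in the interior of the movable cone is big and nef on some small $\QQ$-factorial modification of $X$. There $E$ is still effective. So the class has positive square and pairs non-negatively with $E$. Hence the interior of the movable cone is contained in $\mathcal{F}$.

Conversely, let $\alpha\in\mathcal{F}$ lie on no wall. Its chamber is reached from $\cK_X$ by crossing finitely many walls, none of them divisorial. By Lemma~\ref{lemma:cross}, $\alpha$ is ample on a variety obtained from $X$ by flops, so it is movable. Such classes are dense in $\mathcal{F}$, and the claim follows by convexity.
\end{proof}

The second alternative in \eqref{eqn:D} forces $m=2$. So for $m\geq3$ the movable cone is bounded by $(-2)$-classes only in the K3 case, and it has the same interior as the positive cone in the abelian case.

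\begin{example}
Consider the K3 case with $k=1$. The lattice $\cH_\delta$ has a basis $w,a$, and we put $e=(a,w)^2-2a^2$. If $e$ is even, then $\delta$ has divisibility $1$ and square $-e/2$. If $e$ is odd, then $\delta$ has divisibility $2$ and square $-2e$. By Theorem~\ref{thm:A}, $\delta$ is a wall class if and only if $e\leq t^2+4$, where $t\in\{m-1,m\}$ has the parity of $e$.

For $m=3$, in dimension $20$, the wall classes are those of divisibility $1$ and square $-2$ or $-4$, and those of divisibility $2$ and square $-2$, $-10$, $-18$ or $-26$. The divisorial ones are those of square $-2$.
\end{example}

\subsection{Recovering a variety from its most singular locus}
Let $X$ be of K3 type $(m,k)$, and let $i\colon Y\to X$ be the inclusion of its most singular locus. We use the following facts from \cite[Proposition~1.28, Theorem~B.1 and its proof]{OPR}.
\begin{itemize}
\item The locus $Y$ is a manifold of type $\mathrm{K3}^{[k+1]}$, and the map
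\[ j_X=\tfrac1m\,i^*\colon\oH^2(X,\ZZ)\longrightarrow\oH^2(Y,\ZZ) \]
is a Hodge isometry. For $X=M_v(S,H)$ and $Y=M_w(S,H)$ it is the identity of $v^\perp=w^\perp$.
\item An isometry $g\colon\oH^2(X,\ZZ)\to\oH^2(X',\ZZ)$ is a parallel transport operator if and only if $j_{X'}\circ g\circ j_X^{-1}$ is one.
\end{itemize}

Every manifold $Y$ of type $\mathrm{K3}^{[k+1]}$ has a Mukai lattice $\tL_Y$, in which $\oH^2(Y,\ZZ)=w^\perp$ for a primitive class $w$ \cite[Section~9]{Mar11}. By the two facts above, $j_X$ extends to an isometry $\tL_X\to\tL_Y$.

An \emph{$m$-chamber} of $Y$ is a connected component of $\Pos_Y\setminus\bigcup_a a^\perp$, where $a\in\tL_Y$ runs over the $(1,1)$-classes satisfying \eqref{eqn:W} for $v=mw$. Explicitly,
\begin{equation}\label{eqn:mwall}
a\notin\QQ w,\qquad a^2\geq-2,\qquad 0\leq(a,w)\leq mk.
\end{equation}

\begin{thm}\label{thm:C}
Let $(m,k)\neq(2,1)$, and let $Y$ denote a manifold of type $\mathrm{K3}^{[k+1]}$. Every $m$-chamber that meets $\cK_Y$ is contained in $\cK_Y$. The assignment $X\mapsto(Y,j_X(\cK_X))$ is a bijection from the isomorphism classes of varieties of K3 type $(m,k)$ to the isomorphism classes of pairs $(Y,\cC)$, where $\cC\subset\cK_Y$ is an $m$-chamber.
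\end{thm}
\begin{proof}
The cone $j_X(\cK_X)$ is an $m$-chamber by Theorem~\ref{thm:A}. It lies in $\cK_Y$, because K\"ahler classes restrict to K\"ahler classes. So the assignment is well defined, and $j_X$ preserves orientations.

Suppose that $X$ and $X'$ give isomorphic pairs. Through $j_X$ and $j_{X'}$, the isomorphism of pairs induces a Hodge isometry between $\oH^2(X,\ZZ)$ and $\oH^2(X',\ZZ)$. It is a parallel transport operator and it identifies the K\"ahler cones. By Theorem~\ref{thm:Torelli}, $X\cong X'$.

Now let $Y$ be any manifold of type $\mathrm{K3}^{[k+1]}$, and let $\cC$ be an $m$-chamber that meets $\cK_Y$. Choose an $(m,k)$-triple $(S,v,H)$ and a parallel transport operator
\[ \eta_Y\colon\oH^2(Y,\ZZ)\longrightarrow\oH^2(M_w(S,H),\ZZ)=v^\perp. \]
By Corollary~\ref{cor:marked}, the component of $M_v(S,H)$ contains a point $(X,\eta)$ with the period of $(Y,\eta_Y)$ and with $\eta(\cK_X)=\eta_Y(\cC)$. Let $Y'$ be the most singular locus of $X$. The map
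\[ j_X\circ\eta^{-1}\circ\eta_Y\colon\oH^2(Y,\ZZ)\longrightarrow\oH^2(Y',\ZZ) \]
is a Hodge isometry and a parallel transport operator. It maps $\cC$ onto $j_X(\cK_X)\subset\cK_{Y'}$, so it maps some K\"ahler class to a K\"ahler class. By Theorem~\ref{thm:Torelli} it is induced by an isomorphism $Y'\to Y$. Hence $\cC\subset\cK_Y$, and $X$ is mapped to $(Y,\cC)$.
\end{proof}

\begin{cor}\label{cor:many}
Let $Y$ be a manifold of type $\mathrm{K3}^{[k+1]}$ and let $(m,k)\neq(2,1)$. There are varieties of type $(m,k)$ with most singular locus isomorphic to $Y$, and any two of them are bimeromorphic.
\begin{enumerate}
\item If $\NS(Y)$ has no class of negative square, there is exactly one.
\item If $Y$ is projective of Picard rank at least two, the number of their isomorphism classes tends to infinity with $m$.
\end{enumerate}
\end{cor}
\begin{proof}
Existence and (1) follow from Theorem~\ref{thm:C}. Two such varieties have markings in the same component with the same period, so they are bimeromorphic by Theorem~\ref{thm:BL}.

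For (2), let $\delta\in\NS(Y)$ have negative square. For large $r$ the class $a=\delta+rw$ has $a^2\geq0$, and it satisfies \eqref{eqn:mwall} as soon as $m\geq2r$. So every rational hyperplane in the hyperbolic space $\mathbb{H}=\PP(\Pos_Y\cap\NS(Y)_\RR)$ is a wall for all large $m$.

The group $\operatorname{Aut}(Y)$ acts on $\mathbb{H}$ through a discrete group. Choose an open ball in the projectivised ample cone which is disjoint from its images under the non-trivial elements of this group. Given $N$, choose $N$ disjoint rational simplices of full dimension in the ball. For large $m$ all their facets lie on walls. Each simplex then contains the trace on $\mathbb{H}$ of an $m$-chamber in $\cK_Y$. No two of these $N$ chambers are related by an automorphism of $Y$. By Theorem~\ref{thm:C} they give $N$ non-isomorphic varieties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV15} E.~Amerik, M.~Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015).

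\bibitem{AV21} E.~Amerik, M.~Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. 27 (2021).

\bibitem{BL} B.~Bakker, C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem{BHT} A.~Bayer, B.~Hassett, Y.~Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{BM} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Bou} S.~Boucksom, \emph{Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne}, C. R. Acad. Sci. Paris 333 (2001).

\bibitem{Bue} L.~Buelli, \emph{Locally trivial monodromy of moduli spaces of sheaves on Abelian surfaces}, arXiv:2510.23193.

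\bibitem{FX} J.~Fu, J.~Xiao, \emph{Teissier's problem on proportionality of nef and big classes over a compact K\"ahler manifold}, Algebr. Geom. 6 (2019).

\bibitem{Fuj} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem{HX} C.~Hacon, L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem{Huy} D.~Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. 326 (2003).

\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{KLS} D.~Kaledin, M.~Lehn, C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem{LMP} C.~Lehn, G.~Mongardi, G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, arXiv:2207.14754.

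\bibitem{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011.

\bibitem{Mar13} E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013).

\bibitem{MZ} C.~Meachan, Z.~Zhang, \emph{Birational geometry of singular moduli spaces of O'Grady type}, Adv. Math. 296 (2016).

\bibitem{MeR} G.~Menet, U.~Rie\ss, \emph{On the K\"ahler cone of irreducible symplectic orbifolds}, arXiv:2009.04873.

\bibitem{Mon} G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015).

\bibitem{MO} G.~Mongardi, C.~Onorati, \emph{Birational geometry of irreducible holomorphic symplectic tenfolds of O'Grady type}, Math. Z. 300 (2022).

\bibitem{MoR} G.~Mongardi, A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. 146 (2021).

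\bibitem{Mor} D.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem{Nam} Y.~Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).

\bibitem{Nik} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{OPR} C.~Onorati, A.~Perego, A.~Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces}, arXiv:2309.10397.

\bibitem{OR} C.~Onorati, \'A.~D.~R\'ios Ortiz, \emph{The SYZ conjecture for singular moduli spaces of sheaves on K3 surfaces}, arXiv:2510.01005.

\bibitem{PR23} A.~Perego, A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. 10 (2023).

\bibitem{PR24} A.~Perego, A.~Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. 440 (2024).

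\bibitem{Rei} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem{SD} B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem{Sch} M.~Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem{Yos01} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\bibitem{Yos09} K.~Yoshioka, \emph{Stability and the Fourier--Mukai transform II}, Compos. Math. 145 (2009).

\bibitem{Yos16} K.~Yoshioka, \emph{Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016).

\end{thebibliography}

\end{document}
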